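# A short proof that Evolving Suggested Matching is 0.650-competitive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Qiu, Wu and Zhou proved that Evolving Suggested Matching (ESM) is 0.650-competitive for edge-weighted online stochastic matching. We give a self-contained proof whose main step is one application of Markov's inequality. It needs no correlation inequality, differential equation or computer calculation. A separate short argument recovers the best known ratio, 0.662, with an explicit algorithm whose matching probabilities can be computed exactly.

## 1. Introduction

An instance has a finite set $J$ of offline vertices, a finite set $I$ of online types, weights $w_{ij}\ge0$ (zero on non-edges), and rates $\lambda_i>0$ with sum $n$. There are two standard arrival models.

- In the *fixed model*, exactly $n$ vertices arrive, each independently of type $i$ with probability $\lambda_i/n$.
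- In the *Poisson model*, the types arrive as independent Poisson processes of rates $\lambda_i$ on $[0,1]$.

Each arrival must immediately be matched to a free offline vertex or discarded. An algorithm is $\Gamma$-competitive if its expected weight satisfies $\mathbb E\,\mathrm{ALG}\ge\Gamma\,\mathbb E\,\mathrm{OPT}$, where $\mathrm{OPT}$ is the maximum weight of a matching in the realized graph.

**Previous results.** Suggested Matching [2] achieves $1-1/e$. Yan [9] improved this to $0.645$, and Feng, Qiu, Wu and Zhou [3] obtained $0.650$ with ESM. The best known ratio is Yan's $0.662$ [10], for a different algorithm. Yan also showed that $0.663$ is impossible against the Jaillet–Lu linear program, which all three papers use. No algorithm achieves $0.703$ [5].

ESM is parametrized by a nondecreasing *activation function* $f:[0,1]\to[0,2]$. We consider two step functions.

- $f_3$ takes the values $0,1,2$, with jumps at $1-\ln\frac52$ and $1-\ln\frac32$.
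- $f_5$, the function used in [3], takes the values $0,\ 0.4,\ 1,\ 1.2,\ 2$, with jumps at $0.05,\ 0.075,\ 0.675,\ 0.7$.

**Theorem 1.** *In the Poisson model, ESM is $0.651$-competitive with $f_3$ and $0.6503$-competitive with $f_5$. In the fixed model these guarantees decrease by at most $1.5/\sqrt n$. In particular, with either function ESM is $0.650$-competitive for all sufficiently large $n$.*

This contains the main theorem of [3], for the same algorithm and parameters.

**What is new.** The difficulty is that the events "$j$ is free" and "$k$ is free" are dependent.

The proof in [3] conditions on $j$ being free, an event that depends on the whole run. It then needs a differential equation and a correlation inequality proved by a recursive coupling. It ends with derivative conditions that are discretized and checked by computer. The algorithm in [10] rescales its decisions by joint matching probabilities in its own run. Its validity is proved through an auxiliary algorithm and comparisons of differential equations.

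We condition instead on *no arrival having proposed to $j$ as its first choice*. This only deletes part of a Poisson process, so no correlation needs to be controlled (Lemma 3). The resulting bounds can be evaluated by hand.

Section 5, which Theorem 1 does not need, also simplifies the best known result.

**Theorem 2.** *There is an algorithm whose decision probabilities are closed-form functions of the time and the LP solution, and which is $0.6621$-competitive in the Poisson model and $(0.6621-1.5/\sqrt n)$-competitive in the fixed model.*

The ratio in Theorem 2 is Yan's. The algorithm and its exact analysis are new. The reductions in Sections 2 and 4 are known, and we include their proofs.

We use two standard facts about Poisson processes with independent marks [7, Chapters 4–5].

**(P1)** The arrivals in disjoint sets of (time, mark) pairs are independent. A set with expected count $\mu$ is empty with probability $e^{-\mu}$. Conditioning on its being empty leaves the rest of the process unchanged.

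**(P2)** Suppose arrivals of some kind have rate $r(t)$, and the event $E_t$ is determined by the arrivals before time $t$. Then the expected number of arrivals of this kind that come while $E_t$ holds is $\int r(t)\Pr[E_t]\,dt$.

## 2. Two choices for each arrival

We work in the Poisson model except in Section 4.

**The linear program** [6, 4]. Let $x\ge0$ maximize $\sum_{i,j}w_{ij}x_{ij}$ subject to
$$
\sum_j x_{ij}\le\lambda_i,\qquad \sum_i x_{ij}\le1,\qquad \sum_i(2x_{ij}-\lambda_i)^+\le1-\ln2, \tag{1}
$$
and call the maximum $\mathrm{LP}$.

We have $\mathrm{LP}\ge\mathbb E\,\mathrm{OPT}$, because the probabilities that the optimum matches $j$ to type $i$ satisfy (1). The first two constraints are clear. For the third, let $\mu$ be the total rate of the types with a positive summand. One of these types arrives with probability $1-e^{-\mu}$, so the sum is at most $2(1-e^{-\mu})-\mu\le1-\ln2$.

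**Padding** [9]. We may assume that the first two constraints are equalities. To arrange this, add $\lceil n\rceil+2$ dummy offline vertices and spread the slack of each type evenly over them. Each receives load at most $1$. Then add one dummy type that fills the slack of every offline vertex. Its rate is the total slack, which is at least $2$.

Every new entry has weight zero and satisfies $x_{ij}\le\lambda_i/2$, so the objective and the third constraint are unaffected. The algorithm simulates the dummy arrivals, and records matches on dummy edges and non-edges only internally.

**Labels** [8, 6, 9]. Cut a circle of length $\lambda_i$ into arcs of lengths $x_{ij}$, one for each $j$. An arrival of type $i$ picks a uniform point on the circle. Its *first choice* $j$ is the owner of that point, and its *second choice* $k$ is the owner of the opposite point. Its *label* is $(j,k)$. Call the arrival *single* if $j=k$ and *double* otherwise. These are the first-class and second-class arrivals of [3].

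Let $c_{ijk}$ be the rate of type-$i$ arrivals with label $(j,k)$. By construction,
$$
c_{ijk}=c_{ikj},\qquad \sum_k c_{ijk}=x_{ij},\qquad c_{ijj}=(2x_{ij}-\lambda_i)^+.
$$
Put $c_{jk}=\sum_i c_{ijk}$ and $y_j=c_{jj}$. Then
$$
c_{jk}=c_{kj},\qquad \sum_{k\ne j}c_{jk}=1-y_j,\qquad y_j\le1-\ln2<0.31. \tag{2}
$$

Our algorithms look at labels and not at types. Define, for $k\ne j$,
$$
\begin{aligned}
R_{jj}&=\int_0^1\Pr[\text{a }(j,j)\text{ arrival at time }t\text{ gets }j]\,dt,\\
R_{jk}&=\int_0^1\Big(\Pr[\text{a }(j,k)\text{ arrival at time }t\text{ gets }j]+\Pr[\text{a }(k,j)\text{ arrival at time }t\text{ gets }j]\Big)dt.
\end{aligned}
$$
By (P2) and the symmetry of $c$,
$$
\mathbb E\,\mathrm{ALG}=\sum_{i,j,k}w_{ij}c_{ijk}R_{jk}\ \ge\ \mathrm{LP}\cdot\min_{j,k}R_{jk}. \tag{3}
$$
So it suffices to bound every $R_{jj}$ and $R_{jk}$ from below.

## 3. Analysis of ESM

Write $f=g+h$, where $g=\min(f,1)$ and $h=(f-1)^+$. A proposal to a free vertex always results in a match.

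**The algorithm** [3]. Every single arrival is *active*. A double arrival at time $t$ draws a uniform $r\in[0,1]$. It is *active* if $r<g(t)$, and it is also *persistent* if $r<h(t)$. An active arrival proposes to its first choice. If that vertex is already taken and the arrival is persistent, it proposes to its second choice.

We regard the label and $r$ as part of an arrival's mark. A *hit* on $j$ is an active arrival with first choice $j$. A vertex that has been hit is taken, and by (P1) the hits on different vertices are independent. Put
$$
F(t)=\int_0^t f,\qquad G(t)=\int_0^t g,\qquad z(t)=e^{-G(t)},\qquad \alpha=1-G(1).
$$
Note that $0\le t-G(t)\le\alpha$. The probability that $j$ is not hit before time $t$ is
$$
v_j(t)=e^{-y_jt-(1-y_j)G(t)},\qquad\text{and so}\qquad e^{-\alpha y_j}z(t)\le v_j(t)\le z(t). \tag{4}
$$
The left inequality is an equality once $f(t)\ge1$.

### 3.1 The key lemma

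Let $u_j(t)$ be the probability that $j$ is free at time $t$, and define
$$
m(t)=\int_0^t h(s)\big(1-e^{-F(s)-0.31\alpha}\big)\,ds.
$$

**Lemma 3.** $\;u_j(t)\ge v_j(t)\big(1-(1-y_j)\,m(t)\big)$.

*Proof.* Condition on $j$ not being hit before $t$. By (P1), the algorithm now runs on the Poisson process with those hits deleted. The rest of the proof takes place in that process.

A vertex $k\ne j$ can be taken only by a hit on $k$ or by a persistent arrival with second choice $k$. By (2), the expected number of such arrivals before time $s$ is at most
$$
y_ks+(1-y_k)F(s)=F(s)+y_k\big(s-F(s)\big)\le F(s)+0.31\alpha .
$$
So $k$ is taken at time $s$ with probability at most $1-e^{-F(s)-0.31\alpha}$.

Before time $t$, the vertex $j$ can be taken only by a persistent $(k,j)$ arrival that finds $k$ taken. Persistent $(k,j)$ arrivals have rate $c_{kj}h(s)$. By (P2), the expected number of them that find $k$ taken, summed over $k\neq j$, is at most $\sum_{k\ne j}c_{kj}\,m(t)=(1-y_j)m(t)$. Markov's inequality completes the proof. ∎

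### 3.2 From vertices to edges

Clearly $R_{jj}=\int_0^1u_j$. For $k\ne j$, if $j$ and $k$ are both free then neither has been hit, which has probability $v_jv_k\le v_jz$. (This observation is also used in [3].) Hence
$$
R_{jk}=\int_0^1\big(g\,u_j+h\Pr[j\text{ free},\,k\text{ taken}]\big)\ \ge\ \int_0^1\big(f\,u_j-h\,z\,v_j\big).
$$

Now insert Lemma 3 and use $f\le2$ in the term containing $m$. By (4) we may replace $v_j$ by $e^{-\alpha y_j}z$, since $f-hz\ge0$ and the replacement is exact wherever $m>0$. With $y=y_j$, we obtain
$$
R_{jj}\ge e^{-\alpha y}\big(A_1-(1-y)B\big),\qquad R_{jk}\ge e^{-\alpha y}\big(A_2-2(1-y)B\big), \tag{5}
$$
where
$$
A_1=\int_0^1z,\qquad A_2=\int_0^1z\,(f-hz),\qquad B=\int_0^1z\,m .
$$
These three constants depend only on $f$.

### 3.3 The constants

Let $p=z(1)$. We have $z'=-gz$, and $g=1$ from the moment $h$ is positive. Therefore, exchanging the order of integration in $B$,
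$$
A_2=1-p+\int_0^1hz(1-z),\qquad B=\int_0^1h\,\big(1-e^{-F-0.31\alpha}\big)(z-p).
$$

Consider the last step of $f$, where $f=2$. There $z$ decreases from some value $q$ to $p$, and $dz=-z\,dt$. This step contributes $\int_p^q(1-z)\,dz$ to the integral in $A_2$. If $e^{-F-0.31\alpha}\ge\kappa z^2$ on this step, its contribution to $B$ is at most
$$
\int_p^q(1-\kappa z^2)\Big(1-\frac pz\Big)dz=q-p-p\ln\frac qp-\frac\kappa6(q-p)^2(2q+p). \tag{6}
$$

We also use that $e^{-\alpha y}(P+Qy)$ is nonincreasing for $y\ge0$ whenever $0\le Q\le\alpha P$.

**The function $f_3$.** Here $\alpha=1-\ln\frac52=0.0837\ldots$, $p=\frac25$ and $q=\frac35$. On the last step $e^{-F}=z^2/q$, so we can take $\kappa=1.6$. Thus
$$
A_1=\alpha+\tfrac35>0.683,\qquad A_2=\tfrac35+\tfrac1{10}=0.7,\qquad B\le\tfrac15-\tfrac25\ln\tfrac32-\tfrac{32}{1875}<0.021 .
$$
The two bounds in (5) are therefore at least
$$
e^{-0.084y}(0.662+0.021y)\qquad\text{and}\qquad e^{-0.084y}(0.658+0.042y).
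$$
Both decrease in $y$. At $y=0.31$, using $e^{-x}\ge1-x$, both are at least $0.97396\cdot0.66851>0.651$.

This already proves the ratio $0.650$ for ESM. The same calculation covers the published parameters.

**The function $f_5$.** Here $\alpha=0.065$, $p=e^{-0.935}=0.39258\ldots$ and $q=e^{-0.635}=0.52993\ldots$. We have
$$
A_1=0.05+\frac{1-e^{-0.01}}{0.4}+e^{-0.01}-p>0.672,\qquad A_2\ge1-p+\int_p^q(1-z)\,dz>0.681 .
$$
On the last step $e^{-F}=e^{-0.005}z^2/q$, so we can take $\kappa=1.8$, and (6) is less than $0.0114$. On $[0.675,0.7)$ we have $h=0.2$, $F+0.31\alpha<\ln2$ and $z-p<0.16$. That interval therefore adds at most $0.025\cdot0.2\cdot\frac12\cdot0.16=0.0004$, and $B<0.012$.

The two bounds in (5) are at least
$$
e^{-0.065y}(0.660+0.012y)\qquad\text{and}\qquad e^{-0.065y}(0.657+0.024y).
$$
Both decrease in $y$. At $y=0.31$, both are at least $0.97985\cdot0.66372>0.6503$.

By (3), this proves Theorem 1 in the Poisson model.

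## 4. Exactly $n$ arrivals

Transfers between the two models appear in [4, 10, 1]. The version in [4] assumes a monotonicity property of the algorithm, as Yan [10] points out, so we give a direct argument.

Suppose that $\mathbb E\,\mathrm{ALG}\ge\Gamma\cdot\mathrm{LP}$ in the Poisson model, where $\Gamma\le1$, and that each arrival is matched only to a vertex in its label. In the fixed model, assign to the arrivals the successive times of a privately generated Poisson process of rate $n$. Discard those whose time exceeds $1$, and run the Poisson algorithm on the rest. Let $N$ be the number of points of the private process in $[0,1]$. Since $N$ has mean and variance $n$,
$$
\delta:=\frac{\mathbb E(N-n)^+}{n}=\frac{\mathbb E(n-N)^+}{n}=\frac{\mathbb E|N-n|}{2n}\le\frac1{2\sqrt n}.
$$

Compared with a full Poisson run, we lose only the weight earned by the real arrivals numbered $n+1,\dots,N$. The two choices of a real arrival have expected total weight $2\,\mathrm{LP}/n$, independently of $N$. So we earn at least $(\Gamma-2\delta)\,\mathrm{LP}$ in expectation.

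Let $O_\ell$ be the expected optimum for $\ell$ arrivals. For $\ell\le n$, restricting an optimal matching of $n$ arrivals to the first $\ell$ gives $O_\ell\ge(\ell/n)O_n$, by symmetry. For $\ell\ge n$ we have $O_\ell\ge O_n$. Hence $\mathrm{LP}\ge\mathbb E\,O_N\ge(1-\delta)O_n$.

The ratio in the fixed model is therefore at least $\Gamma-3\delta\ge\Gamma-1.5/\sqrt n$. **This completes the proof of Theorem 1.** ∎

## 5. An explicit 0.662-competitive algorithm

We now let an arrival use its second choice only when its first choice has been *hit* before, rather than whenever it is taken. Proposals from arrivals with different first choices are then exactly independent.

Three ingredients are taken from Yan [10]: the waiting time $\tau$, the target probability $v\varphi$ of being free (that of his two-vertex instance), and the equalization of the $y_j$, done here by the factors $\rho_j$.

Let $b=\ln2$, $a=1-b$, $\tau=0.1475$, $v_0=e^{-a\tau}$ and $K=bv_0/a$. Put $v(t)=e^{-at}$ for $t\le\tau$. For $t\ge\tau$ put
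$$
v(t)=v_0e^{-(t-\tau)},\qquad \varphi(t)=(1+K)e^{-b(t-\tau)}-Ke^{-(t-\tau)} .
$$
Then $\varphi(\tau)=1$ and $\varphi'=-b(\varphi-v)$. Also $\varphi\ge e^{-b(t-\tau)}>v$, so $\varphi$ decreases and $\varphi\le1$. For $k\ne j$ and $t\ge\tau$ define
$$
\rho_j=\frac b{1-y_j},\qquad \gamma_{kj}=\frac{c_{kj}}{1-y_j},\qquad \beta_{kj}(t)=\frac{1-v/\varphi}{1-v/\varphi^{\gamma_{kj}}}.
$$
By (2), $\rho_j\le1$ and $\sum_{k\ne j}\gamma_{kj}=1$. Since $v<\varphi\le\varphi^{\gamma_{kj}}$, we have $0<\beta_{kj}\le1$.

**The algorithm.**

1. Before time $\tau$, a double arrival with first choice $j$ is discarded with probability $\rho_j$.
2. Every arrival not so discarded *hits* its first choice and proposes to it.
3. At a time $t\ge\tau$, a double arrival $(k,j)$ that finds $k$ previously hit, and hence taken, also proposes to $j$ with probability $\rho_j\beta_{kj}(t)$.

*Proof of Theorem 2.* Each vertex $j$ is hit at rate $1-\rho_j(1-y_j)=a$ before $\tau$, and at rate $1$ afterwards. So it has not been hit by time $t$ with probability $v(t)$.

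Call the arrivals with first choice $k$, together with their coins, *stream $k$*. The streams are independent, and the proposals made by a stream depend on that stream alone.

Fix $k\ne j$ and $t\ge\tau$, and write $\gamma=\gamma_{kj}$ and $\beta=\beta_{kj}$. Let $\psi(t)$ be the probability that stream $k$ has not yet proposed to $j$. This event contains the event that $k$ has not been hit. So with probability $\psi-v$, the vertex $k$ has been hit but its stream has not proposed to $j$. By (P2) and $c_{kj}\rho_j=b\gamma$,
$$
\psi'=-b\gamma\beta\,(\psi-v),\qquad \psi(\tau)=1 .
$$
The function $\varphi^\gamma$ solves the same linear equation, because
$$
(\varphi^\gamma)'=-b\gamma\,\varphi^\gamma(1-v/\varphi)=-b\gamma\beta\,(\varphi^\gamma-v).
$$
Hence $\psi=\varphi^\gamma$. A vertex is free exactly when no stream has proposed to it, so independence gives
$$
\Pr[j\text{ free}]=v\prod_{k\ne j}\varphi^{\gamma_{kj}}=v\varphi
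$$
and
$$
\beta\Pr[j\text{ free},\,k\text{ hit}]=\beta\,v\,\varphi^{1-\gamma}(\varphi^\gamma-v)=v\varphi-v^2 .
$$

Put $W=\int_0^\tau v$, $U=\int_\tau^1v\varphi$ and $V=\int_\tau^1v^2$. Then $R_{jj}=W+U$, and for $k\ne j$,
$$
R_{jk}=(1-\rho_j)W+U+\rho_j(U-V)=(1-\rho_j)(W+U)+\rho_j(2U-V).
$$
With $L=1-\tau$, the integrals are
$$
W=\frac{1-v_0}{a}=0.14421\ldots,\qquad V=v_0^2\,\frac{1-e^{-2L}}2=0.37370\ldots,
$$
$$
U=v_0\Big((1+K)\frac{1-e^{-(1+b)L}}{1+b}-K\,\frac{1-e^{-2L}}2\Big)=0.51794\ldots
$$
Both $W+U$ and $2U-V$ exceed $0.6621$, and hence so does every $R_{jj}$ and $R_{jk}$. Inequality (3) and Section 4 complete the proof. ∎
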